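\documentclass[envcountsect,envcountsame]{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\spnewtheorem{reduction}[theorem]{Reduction}{\bfseries}{\rmfamily}
\newcommand\myparagraph[1]{\smallskip\noindent{\bf #1}}
\def\NP{\textsc{NP}}
\def\size{\textsc{size}}
\def\cost{\textsc{cost}}
\def\II{\mathcal{I}}

\begin{document}

\title{A Short Proof That General Caching Is Hard:\\ Two Page Sizes Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\emph{General caching} asks for the cheapest way to serve a sequence of
requests to pages that differ in size and in fault cost. Folwarczn\'y and Sgall
proved that the problem is strongly \NP-hard for page sizes $\{1,2,3\}$, in the
\emph{fault model} and in the \emph{bit model}, whether or not requested pages
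must be loaded. We give a short proof of their theorem. A single instance
serves for both models, and its analysis is a double counting argument. The
proof uses only the page sizes $\{1,2\}$, so it also settles the case that they
left open.
\end{abstract}

\section{Introduction}

In \emph{general caching}~\cite{irani,young}, a sequence of page requests is
served using a cache of size~$C$, which is initially empty. Every page~$p$ has
a $\size(p)$ and a $\cost(p)$, and the sizes of the cached pages must never add
up to more than~$C$. A request to a cached page is a \emph{hit} and is free. A
request to any other page~$p$ is a \emph{fault} and costs $\cost(p)$. Pages are
loaded only on faults and may be evicted at any time. The goal is to minimize
the total cost. Two choices of costs have received particular attention:
\begin{itemize}
\item in the \emph{fault model}, all pages have cost one;
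\item in the \emph{bit model}, the cost of a page equals its size.
\end{itemize}
Under the \emph{forced policy}, a fault obliges the service to load the page.
Under the \emph{optional policy}, the service may pay and leave the page
outside the cache.

\myparagraph{Previous work.}
We deal with the offline problem, in which the request sequence is the input.
For pages of unit size it has polynomial-time algorithms, both for unit
costs~\cite{belady} and for arbitrary costs~\cite{servers}. Chrobak, Woeginger,
Makino and Xu~\cite{cwmx} established strong \NP-hardness in the fault and bit
models, using pages that fill more than half of the cache. Bonsma, Schulz and
Wiese~\cite{bsw} proved that the closely related unsplittable flow problem on a
path is strongly \NP-hard for uniform capacities and demands $\{1,2,3\}$, with
no restriction on the profits.

Folwarczn\'y and Sgall~\cite{fs} obtained strong \NP-hardness for page sizes
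$\{1,2,3\}$ in both models and under both policies. Their argument is short if
the costs may be chosen freely. In the fault model it needs six families of
pages for each edge of a graph, a bound on how much the share of each edge in
the cache fluctuates, and a potential function. A second construction then
handles the bit model. They asked whether the problem is already hard for page
sizes $\{1,2\}$.

\myparagraph{Contribution.}
We give a simpler proof of their theorem, which at the same time answers this
question. We know of no earlier answer.

\begin{theorem}
\label{thm:main}
Offline general caching with page sizes in $\{1,2\}$, and hence also with page
sizes in $\{1,2,3\}$, is strongly \NP-hard. This holds for all four
combinations of the fault or bit model with the forced or optional policy.
\end{theorem}

The frame of our reduction comes from~\cite{fs}. As there, we start from
independent set, let a page of size one enclose the phase of each vertex, and
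divide the cache into slots of size two and one spare unit. The blocks of
requests that list the edges in a fixed order, the use of this order to make a
change of pages irreversible, and the replication of the pages of an edge are
also theirs, as is the passage to the forced policy.

Two things are new. First, an edge has only two families of pages, both of size
two, and the spare unit is claimed by separate small pages that we call
\emph{probes}. This makes a construction for the bit model unnecessary. Second,
we never follow the contents of the cache from block to block. We count the
hits once at the beginnings of the blocks and once at the position of a given
edge inside the blocks (Lemma~\ref{l:count}). This replaces both the
fluctuation bound and the potential function. The only outside fact that the
proof uses is the \NP-hardness of independent set.

\myparagraph{Relation to interval packing.}
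Following Chrobak et al.~\cite{cwmx}, we regard a service as a choice of
intervals between consecutive requests to the same page. Our proof therefore
also shows that packing intervals of weights one and two under a uniform
capacity is strongly \NP-hard, whether one maximizes the number of packed
intervals or their total weight.

\myparagraph{Open problems.}
The reduction concerns exact optimization only. It does not address the second
question of~\cite{fs}, on how well the minimum cost can be approximated.

\myparagraph{Outline.}
Section~\ref{sec:reduction} constructs the instance and Section~\ref{sec:proof}
analyzes it in the fault model under the optional policy. Sections~\ref{sec:bit}
and~\ref{sec:forced} carry the result over to the bit model and to the forced
policy.

\section{Reduction}
\label{sec:reduction}

We reduce from the \NP-complete problem of deciding whether a graph~$G$ has an
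independent set of size at least~$K$, where $K$ is at most the number of
vertices~\cite{gj}.

\begin{reduction}
\label{red}
Let $G$ have vertices $1,\dots,n$ and edges $e_1,\dots,e_m$, where $m\geq1$.
Put $H=n+1$ and $M=mH$. The instance $\II_G$ has cache size $C=2M+1$ and the
following pages and requests.
\end{reduction}

\myparagraph{Pages.}
There are three kinds of pages.
\begin{itemize}
\item Each vertex $v$ has a \emph{vertex-page} $p_v$ of size one.
\item Each edge $e_k$ has \emph{edge-pages} $a^k_i$ and $b^k_i$ of size two,
for $i=1,\dots,H$.
\item Each edge $e_k$ has \emph{probes} $x^k_{v,i}$ of size one, for both
endpoints $v\in e_k$ and $i=1,\dots,H$. Thus there are $2H$ probes per edge and
$2M$ in total.
\end{itemize}

\myparagraph{Request sequence.}
We write sequences of requests as words. Let
\[
A_k=a^k_1\cdots a^k_H,\qquad
B_k=b^k_1\cdots b^k_H,\qquad
X^k_{v,i}=
\begin{cases}
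x^k_{v,i}\,x^k_{v,i} & \text{if } v\in e_k,\\
\text{the empty word} & \text{otherwise.}
\end{cases}
\]
The \emph{blocks} are the following $d=nH+2$ words, where $1\leq v\leq n$ and
$1\leq i\leq H$:
\[
I=A_1\cdots A_m,\qquad
R_{v,i}=(A_1X^1_{v,i}B_1)\cdots(A_mX^m_{v,i}B_m),\qquad
F=B_1\cdots B_m.
\]
The whole request sequence is
\[
I\;\;(p_1\,R_{1,1}\cdots R_{1,H}\,p_1)\;\cdots\;
(p_n\,R_{n,1}\cdots R_{n,H}\,p_n)\;\;F,
\]
and its $v$th parenthesized part is the \emph{phase} of~$v$. The sequence has
length $O(mn^3)$.

\myparagraph{Preliminaries for the proof.}
A \emph{moment} is the gap between two adjacent requests. A \emph{span} is a
pair of consecutive requests to the same page. It has the size and the cost of
that page, and it \emph{covers} the moments between its two requests. A set of
spans is \emph{feasible} if, at every moment, its members covering that moment
have total size at most~$C$.

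A service \emph{keeps} a span if the page stays in the cache throughout it,
that is, if the second request is a hit. The cost of the service is thus the
sum of the costs of all requests minus its \emph{savings}, the total cost of
the kept spans. The kept spans clearly form a feasible set. Conversely, under
the optional policy every feasible set can be kept: at each moment, hold
exactly the pages whose chosen spans cover it. This loads a page only when it
is requested. Hence optimal caching under the optional policy amounts to
finding a feasible set of maximum total cost. In the fault model, this is a
feasible set of maximum cardinality.

In $\II_G$, each vertex-page has one \emph{vertex-span}, and each probe has one
\emph{probe-span}, which covers a single moment. Each \emph{edge-span} leads
from a block to the next block. Since $C=2M+1$, at most $M$ edge-spans of a
feasible set cover any moment.

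\myparagraph{The idea.}
Think of $a^k_i$ and $b^k_i$ as sharing one slot of size two. The slot starts
with $a^k_i$ and ends with $b^k_i$. In the block where it switches, it is empty
between $A_k$ and $B_k$, which leaves room for a probe even if a vertex-page
occupies the spare unit (Fig.~\ref{fig}). The edge $e_k$ has $H$ such switches.
That is enough for the probes of one endpoint but not for those of both.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.42cm]
\foreach \req [count=\num] in {a,p_1,a,x,x,b,p_1,p_2,a,y,y,b,p_2,b}
  \node[anchor=base] at (\num,0) {$\req$};
\foreach \lft/\rgt in {1/3,6/12,12/14}
  \draw[line width=3pt,shorten <=1pt,shorten >=1pt] (\lft,-1) -- (\rgt,-1);
\draw (2,-1.7) -- (7,-1.7);
\draw (4,-1) -- (5,-1);
\draw (10,-1.7) -- (11,-1.7);
\foreach \lft/\rgt in {1/3,3/9,12/14}
  \draw[line width=3pt,shorten <=1pt,shorten >=1pt] (\lft,-3.4) -- (\rgt,-3.4);
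\draw (8,-4.1) -- (13,-4.1);
\draw (4,-4.1) -- (5,-4.1);
\draw (10,-3.4) -- (11,-3.4);
\end{tikzpicture}
\caption{The construction for the single edge $\{1,2\}$, drawn with $H=1$ and
$C=3$; the probes are $x$ and $y$. Thick spans have size two. Switching from
$a$ to $b$ in the first phase makes room for $p_1$ (top), and switching in the
second phase makes room for $p_2$ (bottom).}
\label{fig}
\end{figure}

\section{Proof of Correctness}
\label{sec:proof}

Put
\[
T=(d-1)M+2M+K.
\]
We show that $G$ has an independent set of size at least $K$ if and only if
$\II_G$ has a feasible set of at least $T$ spans. We begin by turning an
independent set into a feasible set.

\begin{lemma}
\label{l:easy}
If $G$ has an independent set $W$ of size $K$, then $\II_G$ has a feasible set
consisting of $(d-1)M$ edge-spans, $2M$ probe-spans and $K$ vertex-spans.
\end{lemma}

\begin{proof}
For each edge $e_k$, choose an endpoint $v_k$ such that the other endpoint is
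not in~$W$. For each $k$ and $i$, let the \emph{track} $(k,i)$ consist of the
spans of $a^k_i$ up to its request in $R_{v_k,i}$ and the spans of $b^k_i$ from
its request in $R_{v_k,i}$ onwards. The track has $d-1$ spans, one for each
pair of consecutive blocks. No two of them cover the same moment, and none
covers a moment between $A_k$ and $B_k$ in $R_{v_k,i}$.

Take all $M$ tracks, all probe-spans, and the spans of $p_v$ for $v\in W$. Any
moment is covered by at most $M$ of these edge-spans, at most one probe-span
and at most one vertex-span. So the total size can exceed $2M+1$ only at the
moment covered by the span of a probe $x^k_{v,i}$ with $v\in W$. But then
$v=v_k$, so the track $(k,i)$ does not cover this moment, and the total size is
at most $2(M-1)+2<C$.
\qed
\end{proof}

For the converse, fix a feasible set $S$. Let $s$ be the number of its
edge-spans, and let $W$ be the set of vertices whose vertex-span is in~$S$. Let
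$g_k$ be the number of probes $x^k_{v,i}$ of the edge $e_k$ whose span is in
$S$ and for which $v\in W$. We bound $s$ in two ways.

\begin{lemma}
\label{l:count}
The number of edge-spans in $S$ satisfies
\begin{align}
s&\leq(d-1)M, \label{e:first}\\
s&\leq(d-1)M+H-g_k \qquad\text{for every } k. \label{e:second}
\end{align}
\end{lemma}

\begin{proof}
Every edge-span covers the moment just before the block in which it ends. There
are $d-1$ such moments, which gives~\eqref{e:first}.

For \eqref{e:second}, fix $k$ and mark one moment for each block. For $I$, mark
the moment just after $A_k$, and for $F$, the moment just before $B_k$. For
$R_{v,i}$, mark a moment between $A_k$ and $B_k$, choosing the one between the
two requests to $x^k_{v,i}$ if $v\in e_k$.

The pages of $A_1,B_1,\dots,A_{k-1},B_{k-1},A_k$ come before the mark in every
block that contains them, so each of their spans covers the mark of the block
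where it starts. All other edge-pages come after the mark, so each of their
spans covers the mark of the block where it ends. Hence $s$ is at most the sum,
over all marks, of the number of edge-spans of $S$ covering the mark.

Only $kH$ requests precede the mark of $I$, and only $(m-k+1)H$ requests follow
the mark of~$F$. Together these two marks contribute at most $M+H$. Each of the
other $d-2$ marks contributes at most~$M$. Moreover, $g_k$ of them are covered
by both a probe-span and a vertex-span of $S$. At these marks only $2M-1$ units
remain, so each contributes at most $M-1$. The sum is at most
$M+H+(d-2)M-g_k$.
\qed
\end{proof}

\begin{lemma}
\label{l:hard}
If $|S|\geq T$, then $W$ is an independent set of size at least $K$.
\end{lemma}

\begin{proof}
Let $D=(d-1)M-s$, which is nonnegative by~\eqref{e:first}, and let $Q$ be the
number of probe-spans not in~$S$. Since $|S|=s+(2M-Q)+|W|$, the assumption
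$|S|\geq T$ says that
\[
|W|\geq K+D+Q.
\]
In particular, $|W|\geq K$ and $D+Q\leq n<H$. Suppose that both endpoints of an
edge $e_k$ lie in~$W$. Then $g_k\geq 2H-Q$, and \eqref{e:second} gives
$D\geq g_k-H\geq H-Q$. This contradicts $D+Q<H$.
\qed
\end{proof}

The length of $\II_G$ and all numbers involved are polynomial in the size
of~$G$. Thus Lemmata~\ref{l:easy} and~\ref{l:hard} prove Theorem~\ref{thm:main}
for the fault model under the optional policy.

\section{Bit Model}
\label{sec:bit}

We use the same instance $\II_G$ and ask for savings of at least $T+(d-1)M$.
Edge-spans now cost two and all other spans still cost one, so a feasible set
$S$ with $s$ edge-spans has total cost $|S|+s$. The set from
Lemma~\ref{l:easy} reaches the target. Conversely, if $|S|+s\geq T+(d-1)M$,
then $|S|\geq T$ by~\eqref{e:first}, and Lemma~\ref{l:hard} yields an
independent set of size at least~$K$. This proves Theorem~\ref{thm:main} for
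the bit model under the optional policy.

\section{Forced Policy}
\label{sec:forced}

The last step is the padding argument of~\cite{fs}, which we prove for
completeness.

\begin{lemma}
\label{l:forced}
Let $\II$ be an instance with page sizes in $\{1,2\}$ and cache size~$C$. Form
$\II'$ by raising the cache size to $C+2$ and inserting, after each request, a
request to a new page of size two that is requested nowhere else. In either
model, the maximum savings of $\II'$ under the forced policy equal those of
$\II$ under the optional policy.
\end{lemma}

\begin{proof}
The two instances have the same spans. Consider the spans kept by a forced
service of~$\II'$. Those that cover a given moment of $\II$ share the cache
with the new page inserted at that moment, so their total size is at most~$C$.
Hence the kept spans are feasible in~$\II$.

Conversely, given a feasible set of $\II$, keep its spans in $\II'$ and
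otherwise evict every page as soon as its request is served. During any
request, the cached pages other than the requested one belong to chosen spans
that cover a common moment of~$\II$. They take at most $C$ units, so the
requested page fits as well.
\qed
\end{proof}

Applying Lemma~\ref{l:forced} to $\II_G$ in each of the two models completes
the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{8}

\bibitem{belady}
Belady, L.A.: A study of replacement algorithms for a virtual-storage computer.
IBM Systems Journal 5(2), 78--101 (1966)

\bibitem{bsw}
Bonsma, P., Schulz, J., Wiese, A.: A constant factor approximation algorithm
for unsplittable flow on paths. arXiv:1102.3643 (2011)

\bibitem{servers}
Chrobak, M., Karloff, H.J., Payne, T.H., Vishwanathan, S.: New results on
server problems. SIAM Journal on Discrete Mathematics 4(2), 172--181 (1991)

\bibitem{cwmx}
Chrobak, M., Woeginger, G.J., Makino, K., Xu, H.: Caching is hard -- even in
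the fault model. Algorithmica 63(4), 781--794 (2012)

\bibitem{fs}
Folwarczn\'y, L., Sgall, J.: General caching is hard: Even with small pages.
arXiv:1506.07905 (2015)

\bibitem{gj}
Garey, M.R., Johnson, D.S.: Computers and Intractability: A Guide to the Theory
of NP-Completeness. W.H. Freeman (1979)

\bibitem{irani}
Irani, S.: Page replacement with multi-size pages and applications to web
caching. Algorithmica 33(3), 384--409 (2002)

\bibitem{young}
Young, N.E.: On-line file caching. Algorithmica 33(3), 371--383 (2002)

\end{thebibliography}

\end{document}
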